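\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\emphdef}[1]{\textbf{\emph{#1}}}
\newcommand{\BdContract}{\textsc{BdContract}}
\newcommand{\Test}{\textsc{Test}}

\title{Deciding contractibility of a curve on the boundary of a 3-manifold: A short proof by monogons and bigons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Colin de Verdi\`ere and Parsa showed that one can decide, in polynomial space and exponential time, whether a closed curve on the boundary of a triangulated $3$-manifold~$M$ is contractible in~$M$, and find the simple curve promised by the Loop Theorem. We give a short proof of their theorem, with the same bounds and the same output. It rests on one fact: a non-simple curve on~$\partial M$ that is contractible in~$M$ has a monogon or a bigon that is contractible in~$M$. To prove this fact, we take a simple loop~$g$ of the curve and lift the curve to the covering spaces associated with the groups generated by $g,g^2,g^4,\dots$
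\end{abstract}

\section{Introduction}

How hard it is to decide whether a closed curve is contractible depends strongly on the dimension. On surfaces, linear time suffices~\cite{LR12,EW13}. In $4$-manifolds, there is no algorithm~\cite{Sti93}.

In $3$-manifolds the problem is decidable, but the general solution goes through geometrization~\cite{AFW15}. Classical tools are enough when the curve lies on the boundary. If it is also simple, Dehn's lemma turns the question into the search for an embedded disk, which normal surface theory can carry out. The difficulty is to deal with self-crossings.

\subsection{Our result}

We study the following problem, in which $M$ need not be orientable or irreducible.

\medskip\noindent
\BdContract$(m,n,t)$:\\
\textsc{Input}: A $3$-manifold~$M$, triangulated with $t$ tetrahedra, and a PL closed curve~$c$ in general position on~$\partial M$, with $n$ segments and $m$ self-crossings.\\
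\textsc{Output}: Whether $c$ is contractible in~$M$. When $c$ is contractible in~$M$ but not in~$\partial M$, also a simple closed curve on~$\partial M$ that bounds an embedded disk in~$M$ and is not contractible in~$\partial M$.
\medskip

We give a new proof of the main theorem of~\cite{CP20}.

\begin{Theorem}[Colin de Verdi\`ere and Parsa]\label{T:main}
There is an algorithm that solves \BdContract$(m,n,t)$ in polynomial space and $2^{O((m+n+t)^2)}$ time.
\end{Theorem}

The algorithm is a single recursion: it tries every way of splitting the curve in two along a monogon or a bigon. Proposition~\ref{P:key} shows that one of these splittings succeeds if the curve is contractible and not simple.

We quote two results about $3$-manifolds, and apply both to \emph{simple} curves only. One is the Loop Theorem, which we need just for an annulus or a M\"obius band. The other is the normal surface test for whether a knot bounds an embedded disk.

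\subsection{Related work}

\paragraph{The original proof.}
Colin de Verdi\`ere and Parsa~\cite{CP20} also quote Dehn's lemma and the normal surface test. In addition, they go inside the proof of the Loop Theorem. They take a singular disk and build over it a tower of regular neighborhoods and two-sheeted covers, whose top is bounded by spheres. They treat in turn the curves that bound a disk with only double curves, the curves that do so somewhere in a tower, and finally all curves. The last stage enumerates the subsets of the crossings and a cycle basis of a graph attached to each subset.

From their paper we keep the idea of a recursion on smoothings of~$c$, and the treatment of simple curves. We need neither the tower, nor the surgery on singular disks, nor the two intermediate classes of curves, nor the last stage. The statement of Proposition~\ref{P:key} could be extracted from their arguments. Our contribution is its direct proof, and the observation that it is all the recursion needs.

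\paragraph{Other approaches.}
Chambers, Lazarus, de~Mesmay, and Parsa~\cite{CLMP20} later placed the decision problem in NP, a stronger classification that we do not recover. They crush normal spheres, find a complete system of normal compressing disks, and solve a compressed word problem in a free product of surface groups. Freedman and Scharlemann~\cite{FS17} proved that a curve on~$\partial M$ that is contractible in~$M$ can be pushed into a collar so as to become unknotted. Together with~\cite{AHT06}, this gives another solution of the decision problem: try all choices of over- and undercrossings. Their proof builds the same tower as above and carries a sequence of disks and isotopies down it. For the related problem of finding some compressing disk, Lackenby~\cite{Lac26} has recently given an algorithm based on hierarchies.

\paragraph{Monogons, bigons, and covering spaces.}
Our monogons and bigons are modeled on the singular $1$-gons and $2$-gons of Hass and Scott~\cite{HS85}, who study curves on surfaces by lifting them to covering spaces. Splitting along a bigon is the effect, on the boundary, of the classical surgery along a double arc~\cite[Chapter~4]{Hem76}. The use of a two-sheeted cover to obtain double arcs without triple points is due to Shapiro and Whitehead~\cite{ShW58}. Powers of a covering translation serve a similar purpose in the work of Papakyriakopoulos~\cite{Pap57}.

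\subsection{Outline}

Section~\ref{S:prelim} fixes the setting and states the two quoted results, and Section~\ref{S:simple} applies them to simple curves. Section~\ref{S:split} defines the splittings. The main argument is in Section~\ref{S:key}, and the algorithm is in Section~\ref{S:main}.

\section{Preliminaries and Notations}\label{S:prelim}

\subsection{Curves and smoothings}

We work in the PL category, assume that $M$ is connected, and put $N=m+n+t$. Since $m=O(n^2)$, the number~$N$ is polynomial in the size of the input.

A \emphdef{curve} is a map $d\colon S^1\to\partial M$ in general position. Thus its only multiple points are finitely many \emphdef{crossings}, at each of which exactly two strands meet transversely. To \emphdef{smooth} a crossing is to cut both strands there and to join each half of one strand to a half of the other, so that the crossing disappears. There are two ways to do this. Smoothing some of the crossings of~$c$, possibly none, yields one or more curves, which we call \emphdef{subcurves} of~$c$.

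\subsection{A triangulation containing the subcurves}\label{S:triang}

We begin by retriangulating~$M$, in polynomial time. Subdivide $\partial M$ into $O(N)$ triangles so that $c$ runs along edges. To extend the subdivision inward, glue a collar $\partial M\times[0,1]$ to~$M$, with the old triangulation on its inner end and the new one on its outer end. The collar has one prism for each old boundary triangle. Triangulate each vertical face, and then each prism, as a cone from its center. Finally, subdivide barycentrically twice.

Now $M$ has $O(N)$ tetrahedra. The closed stars in~$\partial M$ of the crossings are disjoint disks, each of which meets $c$ only in the two strands through its center. We draw each smoothing along two opposite arcs of the boundary of the corresponding disk. Every subcurve is then a closed walk of length $O(N)$ in the $1$-skeleton.

\subsection{Two known theorems}

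\begin{Theorem}[Loop Theorem~{\cite{Sta60}, \cite[Theorem~4.2]{Hem76}}]\label{T:loop}
Let $W$ be a $3$-manifold, not necessarily compact or orientable, and let $F\subseteq\partial W$ be a connected surface. If $\pi_1(F)\to\pi_1(W)$ is not injective, then $W$ contains a properly embedded disk whose boundary lies in~$F$ and is not contractible in~$F$.
\end{Theorem}

\begin{Theorem}[Agol, Hass, and Thurston~\cite{AHT06}]\label{T:aht}
Given a closed orientable $3$-manifold triangulated with $s$ tetrahedra, and a knot in its $1$-skeleton, the problem of deciding whether the knot bounds an embedded disk is in NP, with certificates of $O(s^2)$ bits.
\end{Theorem}

This is the genus zero case of~\cite[Theorem~2]{AHT06}. The certificate~\cite[Section~5]{AHT06} is the coordinate vector of a fundamental normal surface. It consists of $O(s)$ integers, which have $O(s)$ bits each by~\cite[Lemma~6.1]{HLP99}.

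\section{The Case of Simple Curves}\label{S:simple}

Both statements in this section are standard. Part~(b) of the first is Dehn's lemma.

\begin{Lemma}\label{L:dehn}
Let $z$ be a simple closed curve on the boundary of a $3$-manifold~$W$, and let $g\in\pi_1(W)$ be its class.
\begin{itemize}
\item[(a)] If $g$ has finite order, then $g^2=1$.
\item[(b)] If $g=1$, then $z$ bounds a properly embedded disk in~$W$.
\end{itemize}
\end{Lemma}
\begin{proof}
A regular neighborhood~$F$ of~$z$ in~$\partial W$ is an annulus or a M\"obius band. If $g$ has finite order, then $\pi_1(F)\to\pi_1(W)$ is not injective, so Theorem~\ref{T:loop} provides a disk~$D$. Like every non-contractible simple closed curve in~$F$, the curve~$\partial D$ is homotopic to $z^{\pm1}$ or~$z^{\pm2}$. This proves~(a). If $g=1$, then $z$ preserves orientation, so $F$ is an annulus and $\partial D$ is isotopic to~$z$. This proves~(b).
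\end{proof}

\begin{Proposition}\label{P:simple}
For a simple subcurve~$z$ of~$c$, we can decide in polynomial space and $2^{O(N^2)}$ time whether $z$ is contractible in~$M$, and whether it is contractible in~$\partial M$.
\end{Proposition}
\begin{proof}
Double $M$ along its boundary, and pass to the orientation cover if the result is not orientable. This gives a closed orientable manifold~$Y$ with $O(N)$ tetrahedra. If $z$ does not lift to a closed curve in~$Y$, it is not contractible in~$M$. Otherwise it lifts to a knot~$K$.

If $z$ is contractible in~$M$, the disk of Lemma~\ref{L:dehn}(b) lifts to an embedded disk bounded by~$K$. Conversely, a disk bounded by~$K$ can be projected to the double and folded into~$M$, where it contracts~$z$. So it suffices to try, one after the other, the $2^{O(N^2)}$ possible certificates of Theorem~\ref{T:aht} for~$K$.

In~$\partial M$, the curve~$z$ is contractible if and only if it bounds a disk~\cite[Theorem~1.7]{Eps66}. This means that it separates its component of~$\partial M$ and that one side has Euler characteristic~$1$, which we can check in polynomial time.
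\end{proof}

\section{Removing Crossings by Cut and Paste}\label{S:split}

Let $d\colon S^1\to\partial M$ be a curve. We define two kinds of \emphdef{splittings} of~$d$ into a pair $(d',d'')$. Arcs of~$S^1$ are closed and have distinct endpoints.
\begin{itemize}
\item A \emphdef{monogon} is an arc $I\subset S^1$ whose endpoints have the same image~$u$. We let $d'$ be the loop~$d|_I$, and $d''$ the loop formed by the rest of~$d$.
\item A \emphdef{bigon} is a pair of \emph{disjoint} arcs $I,J\subset S^1$, each oriented in either direction, such that the paths $\alpha=d|_I$ and $\beta=d|_J$ start at the same point~$u$ and end at the same point~$v$. We let $d'=\alpha\cdot\beta^{-1}$, and we obtain $d''$ from~$d$ by exchanging $\alpha$ and~$\beta$. That is, $d''$ follows $\beta$ on~$I$, follows $\alpha$ on~$J$, and agrees with~$d$ elsewhere.
\end{itemize}
In a bigon, $u$ and~$v$ are distinct crossings, because no point has more than two preimages. The paths involved may cross themselves and each other. We say that a monogon or bigon is \emphdef{contractible in~$M$} if $d'$ is.

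Whenever $d'$ or~$d''$ passes through $u$ or~$v$, it arrives along one strand of~$d$ and leaves along the other. Moreover, neither of them runs twice along any part of~$d$. So, after a small homotopy in~$\partial M$, each is one of the curves obtained by smoothing~$d$ at~$u$ (and at~$v$, for a bigon). We always perform this homotopy. Hence \emph{$d'$ and~$d''$ have fewer crossings than~$d$, and they are subcurves of~$c$ if $d$ is.}

\begin{Lemma}\label{L:split}
Let $(d',d'')$ be a splitting of~$d$, and let $X$ be $M$ or~$\partial M$. If $d'$ is contractible in~$X$, then $d$ and~$d''$ are homotopic in~$X$.
\end{Lemma}
\begin{proof}
For a monogon, $d''$ is obtained from~$d$ by deleting a contractible loop. For a bigon, it is obtained by exchanging two paths that are homotopic with fixed endpoints.
\end{proof}

\section{Covering Spaces with Cyclic Fundamental Group}\label{S:key}

\begin{Proposition}\label{P:key}
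Let $d$ be a curve on~$\partial M$ that is contractible in~$M$ and is not simple. Then $d$ has a monogon or a bigon that is contractible in~$M$.
\end{Proposition}
\begin{proof}
We assume that no monogon is contractible in~$M$, and find a bigon that is.

\smallskip\noindent\emph{Step 1: a chain of subgroups.}
Choose a monogon that is minimal under inclusion. Its loop is a simple closed curve. Parameterize $d$ by $[0,1]$ so that this monogon is $[0,r]$, and let $g\in\pi_1(M,d(0))$ be the class of~$d|_{[0,r]}$. For $j\ge0$, put
\[
H_j=\bigl\langle g^{2^j}\bigr\rangle .
\]
Each of these groups has index at most two in the previous one. By Lemma~\ref{L:dehn}(a), either $g$ has infinite order or $g^2=1$. In both cases, $\bigcap_jH_j=\{1\}$.

\smallskip\noindent\emph{Step 2: the first simple lift.}
Let $M_j$ be the pointed covering space of~$M$ associated with~$H_j$, and let $d_j$ be the lift of~$d$ that starts at its basepoint. Since $d$ is contractible, $d_j$ is a closed curve on~$\partial M_j$ that is contractible in~$M_j$.

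Consider a crossing $d(a)=d(b)$, with $0\le a<b<1$. We have $d_j(a)=d_j(b)$ if and only if $H_j$ contains the class
\[
h_{a,b}=\bigl[\,d|_{[0,b]}\cdot(d|_{[0,a]})^{-1}\bigr].
\]
This class is non-trivial, because the monogon $[a,b]$ is not contractible in~$M$. There are finitely many crossings, so $d_j$ is simple for all large~$j$. On the other hand, $d_0$ is not simple, because $h_{0,r}=g\in H_0$.

Let $j\ge1$ be the first index for which $d_j$ is simple. The covering $M_j\to M_{j-1}$ has at most two sheets, and it maps the simple curve~$d_j$ to the non-simple curve~$d_{j-1}$. So it has exactly two sheets, and $d_j$ meets~$\tau d_j$, where $\tau$ is the fixed-point-free involution of~$M_j$ that exchanges the sheets. These two curves meet only above crossings of~$d$, hence transversely.

\smallskip\noindent\emph{Step 3: two disjoint arcs in a disk.}
By Lemma~\ref{L:dehn}(b), $d_j$ bounds a properly embedded disk $E\subset M_j$. Since $\tau$ has no fixed point, we can move $E$ near any point without moving $\tau E$ near that point. By general position we may therefore assume, keeping $\partial E$ fixed, that $E$ is transverse to~$\tau E$. Then $E\cap\tau E$ is a compact $1$-manifold, invariant under~$\tau$, whose boundary $d_j\cap\tau d_j$ is not empty. Let $e$ be one of its arc components. The component~$\tau e$ is different from~$e$, since every continuous map from an arc to itself has a fixed point.

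Thus $e$ and~$\tau e$ are disjoint properly embedded arcs in~$E$, and they cut off two disjoint disks from~$E$. These disks meet~$\partial E$ in $d_j(I)$ and~$d_j(J)$, where $I$ and~$J$ are disjoint arcs of~$S^1$. Regard $e$ as a path. With $I$ and~$J$ suitably oriented, the two disks give homotopies with fixed endpoints
\[
d_j|_I\simeq e\qquad\text{and}\qquad d_j|_J\simeq\tau e .
\]
But $e$ and~$\tau e$ project to the same path in~$M$. Hence $d|_I$ and~$d|_J$ have the same endpoints and are homotopic in~$M$ with these endpoints fixed. So $(I,J)$ is a bigon that is contractible in~$M$.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:main}

We retriangulate $M$ as in Section~\ref{S:triang}, and define a procedure \Test$(d)$ on the subcurves~$d$ of~$c$. All calls share one register, initially empty, which holds at most one curve.
\begin{enumerate}
\item If $d$ is simple, use Proposition~\ref{P:simple} to return whether $d$ is contractible in~$M$. If it is contractible in~$M$ but not in~$\partial M$, also write $d$ in the register.
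\item Otherwise, go through the splittings $(d',d'')$ of~$d$. Return ``yes'' if, for one of them, \Test$(d')$ and \Test$(d'')$ both return ``yes''. Return ``no'' if there is none.
\end{enumerate}
The algorithm outputs the answer of \Test$(c)$. If this answer is ``yes'', it also outputs the curve in the register, if there is one.

\paragraph{The answer.}
We show by induction on the number of crossings that \Test$(d)$ returns ``yes'' exactly when $d$ is contractible in~$M$. This holds by construction if $d$ is simple, so assume that it is not. If \Test$(d)$ returns ``yes'', then some splitting consists of two curves contractible in~$M$, and so $d$ is contractible in~$M$ by Lemma~\ref{L:split}. Conversely, let $d$ be contractible in~$M$. By Proposition~\ref{P:key}, it has a splitting in which $d'$ is contractible in~$M$. By Lemma~\ref{L:split}, so is~$d''$. Hence \Test$(d)$ returns ``yes''.

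\paragraph{The output curve.}
Any curve written in the register is simple, has $O(N)$ segments, and is not contractible in~$\partial M$. It bounds an embedded disk in~$M$ by Lemma~\ref{L:dehn}(b). Suppose now that the register stays empty. Then every simple curve that received the answer ``yes'' is contractible in~$\partial M$. By induction and Lemma~\ref{L:split} with $X=\partial M$, the same holds for every curve that received the answer ``yes''. So the algorithm does output a curve whenever $c$ is contractible in~$M$ but not in~$\partial M$.

\paragraph{The complexity.}
A splitting is specified by its arc~$I$. Indeed, in a bigon the endpoints of~$J$ are the other preimages of $u$ and~$v$, and at most one of the two arcs between them avoids~$I$. The endpoints of~$I$ are among the at most $2m$ preimages of crossings, so there are at most $4m^2$ splittings to try, and we can list them in polynomial time.

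The recursion has depth at most~$m$, so there are at most $(8m^2+1)^m$ calls in all. Apart from its recursive calls, each call takes polynomial space and $2^{O(N^2)}$ time. The algorithm therefore runs in polynomial space, and in time
\[
(8m^2+1)^m\cdot2^{O(N^2)}=2^{O((m+n+t)^2)}.
\]
This proves Theorem~\ref{T:main}.\qed

\end{document}
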